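\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\sc Proof.}}{\hfill\rule{2mm}{4mm}\par\medskip}
\newcommand{\Tee}{\mathcal{T}}
\newcommand{\Vee}{\mathcal{V}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\ModP}{\mathcal{M}_{\mathbb{P}}}
\newcommand{\ModL}{\mathcal{M}_{\mathbb{L}}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\step}[3]{[#1,#2]\sqsubseteq #3}

\begin{document}
\title{A Short Proof of the Generalized Kahn Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky's Generalized Kahn Principle identifies the values computed by a
non-deterministic asynchronous network with the least fixpoints of a family of
continuous maps. We give a short proof under the original hypotheses. An
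invariant, checked one node at a time, shows that a computation can only produce
the least fixpoint. A fair schedule of the compact values shows that a
computation exists. The invariant makes the original local-to-global
characterization of traces unnecessary, and the schedule replaces the hardest
part of the original proof, Jung's construction with Scott-open sets, by a
one-line rule. We also verify the hypotheses for linear and partially ordered
traces over event structures.
\end{abstract}

\section{Introduction}

A network of communicating processes can be described in two ways. We can list
its traces, which are the behaviours acceptable to all its nodes. Or, if the
nodes compute continuous functions, we can write an equation for each channel
and take the least solution. The \emph{Kahn Principle} \cite{Kah74} says that
the two descriptions give the same values.

Abramsky \cite{Abr90} proved a very general form of this principle, in which the
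model of traces is given axiomatically and each node may choose from a set of
functions. His theorem has three parts (Theorems 3.9, 3.16 and 3.17 there).
In an \emph{incremental} model, every value of a network is the least solution
for some choice of functions. In a \emph{causally expressive} model, every such
solution is attained. Finally, both conclusions hold for linear and for
partially ordered traces over event structures.

We prove all three parts. The main difficulty in \cite{Abr90} is to build a
computation which, moving by finite amounts, catches up with all the Kleene
iterates $G^n(\bot)$ of the network function $G$, although these may be infinite.
Our observation is that there is no need to follow the iterates. It is enough to
offer each finite piece of output infinitely often, and to accept it whenever
the current state justifies it. Fairness makes the limit a fixpoint, and the
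first part of the theorem then tells us which fixpoint it is.

Section~2 fixes terminology and compares our argument with earlier work.
Section~3 contains the definitions and the whole proof. Section~4 comments on
the schedule and on the role of countability.

\section{Background}

We need only the basic vocabulary of domain theory \cite{AJ94}. A \emph{cpo} is
a poset with a least element $\bot$ and least upper bounds (lubs) of directed
sets. A map is \emph{continuous} if it preserves these lubs, and \emph{strict}
if it preserves $\bot$. A continuous self-map $G$ has a least fixpoint
$\lfp(G)$. An element $c$ is \emph{compact} if every directed set whose lub is
above $c$ has a member above $c$. The compact elements of $D$ form the set
$K(D)$, and those below $d$ the set $K(d)$. A cpo is \emph{algebraic} if each
$K(d)$ is directed with lub $d$, and \emph{$\omega$-algebraic} if $K(D)$ is also
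countable. A \emph{chain} is a weakly increasing sequence.

Write $u\prec v$, and call the pair a \emph{cover}, if $u$ is strictly below $v$
with nothing in between. A \emph{step of $t$}, written $\step{u}{v}{t}$, is a
cover $u\prec v$ with $u,v\in K(t)$. A \emph{covering sequence for $t$} is a
finite or infinite sequence $\bot=t_0\prec t_1\prec\cdots$ of compact elements
with lub $t$.

A \emph{prime event structure} \cite{Win87} consists of a countable set of
events, a \emph{causal} partial order in which each event has finitely many
predecessors, and a family of finite \emph{consistent} sets. This family contains
the empty set and the singletons, and is closed under subsets and causal
down-closure. A \emph{configuration} is a down-closed set whose finite subsets
are all consistent. Under inclusion the configurations form an
$\omega$-algebraic cpo, in which compact means finite. Streams over a countable
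alphabet are an example.

The Kahn Principle has been proved for several particular models, notably by
Gaifman and Pratt for partial orders \cite{GP87} and, by a very simple argument,
by Lynch and Stark for determinate input/output automata \cite{LS89}.
Stark \cite{Sta90} and Russell \cite{Rus90} give other extensions to
non-deterministic dataflow. For the axiomatic theorem, the only earlier proof we
know is that of \cite{Abr90}. Ours compares with it as follows.

\begin{itemize}
\item The original proof first establishes that the conditions imposed at the
nodes are equivalent to conditions on the whole network (Lemmas 3.10 and 3.11 and
Proposition 3.12 there). We need only the direction which is immediate from the
axioms. For safety we apply the familiar invariant ``stay below the least
fixpoint'' directly at the nodes.

\item The original liveness proof rests on a lemma of Jung (Lemma 3.15 there).
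Its proof approximates every Kleene iterate, diagonalizes, and steers a chain
through intersections of inverse images of Scott-open sets under powers of $G$.
Rule~(\ref{rule}) below replaces all of this. The idea that fair iteration reaches
a fixpoint is borrowed from \emph{chaotic iteration}; see \cite{CC77} and
\cite[Theorem 7]{Apt99}. Here the tasks to be scheduled are compact elements,
and directedness takes the place of joins.

\item The way causal expressiveness is applied, in part (b) of the proof of
Theorem~\ref{live}, is Abramsky's. So are the constructions which verify the
axioms in Propositions~\ref{inc} and~\ref{ce}. We give these short arguments in
full, and assume no result of \cite{Abr90}.
\end{itemize}

\section{Results}

\subsection{Models}

The definitions are those of \cite{Abr90}, with the categorical language
unfolded. A \emph{sort} is a set of channel names.

\begin{definition}
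A \emph{model} gives a cpo $\Vee_\alpha$ for each channel $\alpha$, and for each
sort $S$ a cpo $\Tee_S$ of \emph{traces} and a strict continuous map
\[ \mu:\Tee_S\to\Vee_S=\prod_{\alpha\in S}\Vee_\alpha \]
sending a trace to its \emph{value}. For $T\subseteq S$ it gives strict
continuous \emph{restrictions} $\rho_T:\Tee_S\to\Tee_T$, which are functorial and
satisfy $\mu\circ\rho_T=\pi_T\circ\mu$, where $\pi_T$ is the projection onto
$\Vee_T$.
\end{definition}

We put $\nu_U=\pi_U\circ\mu$. Thus, for $t\in\Tee_S$ and $U\subseteq T\subseteq S$,
\begin{equation}\label{nat}
\nu_U(\rho_T t)=\nu_U(t).
\end{equation}

\subsubsection*{Examples}

Give each channel $\alpha$ an event structure $\Ee_\alpha$. Let $\Ee_S$ be the
disjoint union of those with $\alpha\in S$, a finite set being consistent if it is
so on each channel, and let $E_S$ be its set of events. As in \cite{Abr90},
$\Ee_S$ is taken to be an event structure, so $E_S$ is countable; Section~4
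deals with the uncountable case. We identify $\Vee_S$ with the configurations of
$\Ee_S$.

A \emph{trace} $t$ is a configuration $x_t$ with a partial order $\leqslant_t$
which extends causality and gives each event finitely many predecessors. We put
$u\sq t$ if $u$ is a \emph{prefix} of $t$, that is, a $\leqslant_t$-down-closed
subset of $x_t$ with the induced order. Every such subset is a trace. Directed
lubs are unions, and a trace is the union of its finite prefixes, so the traces
form an $\omega$-algebraic cpo in which compact means finite. Let $\mu t=x_t$, and
let $\rho_T$ delete the events outside $E_T$. These maps preserve the empty trace,
the order and directed unions, and so define a model $\ModP$. The linearly
ordered traces are closed under prefixes, directed unions and restriction, and
define a model $\ModL$.

\begin{definition}
Let $g:\Vee_I\to\Vee_O$ be continuous. A trace $s\in\Tee_{I\cup O}$
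\emph{obeys} $g$ if
\begin{align}
&\nu_O(s)=g(\nu_I(s)), \tag{L}\\
&\nu_O(v)\sq g(\nu_I(u))\quad\text{whenever }\step{u}{v}{s}. \tag{S}
\end{align}
A \emph{(non-deterministic functional) network} is a family of nodes $j\in J$,
each with a sort $S_j=I_j\cup O_j$ and a set $F_j$ of continuous maps
$\Vee_{I_j}\to\Vee_{O_j}$, such that each channel of $S=\bigcup_jS_j$ lies in
exactly one $O_j$. The process at node $j$ is the set $P_j$ of traces obeying some
member of $F_j$. The behaviour of the network is
\[ P=\{t\in\Tee_S\mid \rho_{S_j}t\in P_j\text{ for all }j\}. \]
\end{definition}

Fix a network, and write $t^j$ for $\rho_{S_j}t$ and $F$ for $\prod_jF_j$. As the
$O_j$ partition $S$, each $f\in F$ determines a continuous map
$G_f:\Vee_S\to\Vee_S$ by
\begin{equation}\label{G}
\pi_{O_j}\circ G_f=f_j\circ\pi_{I_j}\qquad(j\in J).
\end{equation}
A model satisfies the \emph{Generalized Kahn Principle} if, for every network,
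\begin{equation}
\mu(P)=\{\lfp(G_f)\mid f\in F\}. \tag{GKP}
\end{equation}
The inclusion $\subseteq$ is called \emph{safety}, and $\supseteq$ is called
\emph{liveness}.

Call $t\in\Tee_S$ an \emph{$f$-run} if $t^j$ obeys $f_j$ for every $j$. Then $P$
consists of the $f$-runs, as $f$ ranges over $F$. By (\ref{nat}) and (\ref{G}),
\begin{equation}\label{fix}
\text{(L) holds for $t^j$ and $f_j$ at every node}\iff G_f(\mu t)=\mu t.
\end{equation}

\subsection{Safety}

\begin{definition}
A model is \emph{incremental} if each $\Tee_S$ is $\omega$-algebraic, any compact
traces $u\sq v$ are joined by a finite sequence of covers between compact traces,
and each restriction $\rho$
\begin{itemize}
\item \emph{weakly preserves steps}: if $\step{u}{v}{t}$, then either
$\step{\rho u}{\rho v}{\rho t}$ or $\rho u=\rho v\in K(\rho t)$;
\item \emph{lifts steps}: every step of $\rho t$ is $[\rho u,\rho v]$ for some
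$\step{u}{v}{t}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{inc}
Both $\ModP$ and $\ModL$ are incremental models.
\end{proposition}

\begin{proof}
If $u$ is a proper prefix of a finite trace $v$, an event maximal in
$x_v\setminus x_u$ is maximal in $v$, and deleting it leaves a trace above $u$. So
the covers between finite traces are the pairs $v-e\prec v$ with $e$ maximal in
$v$, and repeated deletion leads from $v$ to $u$. The restriction $\rho_T$ sends
such a cover to a cover if $e\in E_T$, and to an equality otherwise.

Given $\step{v'-e}{v'}{\rho_Tt}$, let $v$ be the down-closure of $x_{v'}$ in $t$.
It is finite, and $\rho_Tv=v'$ because $v'$ is a prefix of $\rho_Tt$. Every event
of $v$ lies below one of $v'$, so $e$ is still maximal in $v$. Thus $[v-e,v]$ is
a lift.
\end{proof}

\begin{theorem}\label{safe}
In an incremental model, every $f$-run has value $\lfp(G_f)$. Hence safety holds.
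\end{theorem}

\begin{proof}
Let $t$ be an $f$-run and $d=\lfp(G_f)$. By (\ref{fix}), $d\sq\mu t$. For the
converse it suffices, by continuity, to show $\mu v\sq d$ for each $v\in K(t)$.
Such a $v$ is reached from $\bot$ by finitely many steps of $t$, and
$\mu\bot=\bot$. So suppose that $\step{u}{v}{t}$ and $\mu u\sq d$, and consider
any node $j$. If $u^j=v^j$, then $\nu_{O_j}(v)=\nu_{O_j}(u)\sq\pi_{O_j}d$.
Otherwise $\step{u^j}{v^j}{t^j}$, and (S), (\ref{nat}) and (\ref{G}) give
\[ \nu_{O_j}(v)\sq f_j(\nu_{I_j}(u))\sq f_j(\pi_{I_j}d)=\pi_{O_j}d. \]
Every channel lies in some $O_j$, so $\mu v\sq d$.
\end{proof}

\subsection{Liveness}

In an incremental model, every step $\step{u}{v}{t}$ occurs in a covering sequence
for $t$. Indeed, $K(t)$ is countable and directed, so it contains a chain
$v\sq v_1\sq v_2\sq\cdots$ with lub $t$. Now fill the gaps in
$\bot\sq u\prec v\sq v_1\sq\cdots$ with covers, omitting repetitions.

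For a chain $C$ of values with lub $d$, and $b,c\in K(d)$, write $b<_Cc$ if some
term of $C$ is above $b$ but not above $c$. In other words, $C$ reaches $b$ at a
strictly smaller index than $c$. For a trace $t$ with value $d$, write $b<_tc$ if
this holds for the chain $(\mu t_k)$ of every covering sequence $(t_k)$ for $t$.

\begin{definition}
An incremental model with all $\Vee_S$ $\omega$-algebraic is \emph{causally
expressive} if, for every sort $S$ and every chain $C$ in $K(\Vee_S)$, some
$t\in\Tee_S$ has $\mu t=\bigsqcup C$ and ${<_C}\subseteq{<_t}$.
\end{definition}

\begin{proposition}\label{ce}
Both $\ModP$ and $\ModL$ are causally expressive models.
\end{proposition}

\begin{proof}
Given a chain $C=(b_k)$ of finite configurations, list the events of $b_0$, then
those of $b_1\setminus b_0$, and so on, respecting causality within each block.
Since each $b_k$ is down-closed, this is a linear trace $t$, with value
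$\bigcup_kb_k$. In either model its only covering sequence is that of its finite
initial segments. Each $b_k$ is the value of one of these, so
${<_C}\subseteq{<_t}$.
\end{proof}

\begin{theorem}\label{live}
In a causally expressive model there is an $f$-run for every $f\in F$. Hence, by
Theorem~\ref{safe}, both liveness and {\rm (GKP)} hold.
\end{theorem}

\begin{proof}
Write $G=G_f$.

(a) \emph{A fair schedule.} Let $c_0,c_1,\ldots$ list $K(\Vee_S)$, with each
element occurring infinitely often. Put $b_0=\bot$. Given $b_k\in K(G(b_k))$, use
the directedness of this set to choose
\begin{equation}\label{rule}
b_{k+1}\in K(G(b_k))\ \text{ above $b_k$, and also above $c_k$ if }c_k\sq G(b_k).
\end{equation}
Then $b_{k+1}\sq G(b_k)\sq G(b_{k+1})$, so the construction continues, and the lub
$d$ of the chain $C=(b_k)$ satisfies $d\sq G(d)$. Conversely, a compact
$c\sq G(d)$ is below $G(b_k)$ for all large $k$. For one of these $k$ we have
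$c=c_k$, and so $c\sq b_{k+1}\sq d$. Thus $G(d)=d$.

(b) \emph{A trace.} By causal expressiveness, take $t$ with $\mu t=d$ and
${<_C}\subseteq{<_t}$. We show that
\begin{equation}\label{smooth}
\mu v\sq G(\mu u)\quad\text{whenever }\step{u}{v}{t}.
\end{equation}
Let $c\in K(\mu v)$, and let $k$ be least with $c\sq b_{k+1}$. It suffices to show
$b_k\sq\mu u$, for then $c\sq G(b_k)\sq G(\mu u)$. This is trivial if $k=0$.
Otherwise $c\not\sq b_k$, so $b_k<_Cc$ and hence $b_k<_tc$. A covering sequence
for $t$ through $u\prec v$ therefore has a term $w$ with $b_k\sq\mu w$ and
$c\not\sq\mu w$. As $c\sq\mu v$, this term comes before $v$. So $w\sq u$ and
$b_k\sq\mu u$.

(c) \emph{The trace is a run.} Condition (L) holds at every node by (\ref{fix}).
Any step of $t^j$ lifts to a step of $t$, and applying $\pi_{O_j}$ to
(\ref{smooth}) gives (S), by (\ref{nat}) and (\ref{G}).
\end{proof}

Propositions~\ref{inc} and~\ref{ce} now give the last part of Abramsky's theorem.

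\begin{theorem}\label{concrete}
The Generalized Kahn Principle holds in $\ModP$ and in $\ModL$.
\end{theorem}

\section{Concluding Remarks}

Part (a) above applies to any continuous self-map $G$ of an $\omega$-algebraic
cpo, and $b_k\sq\lfp(G)$ by induction. So $\lfp(G)$ is the lub of a chain of
compact elements with $b_0=\bot$ and $b_{k+1}\sq G(b_k)$. This is the full
statement of Jung's lemma, which we thus recover as a by-product.

Countability of $E_S$ is implicit in \cite{Abr90}, where $\Ee_S$ is treated as an
event structure and its domains as $\omega$-algebraic. For completeness we
describe what happens without it. Safety survives in both models, since neither
the proof of Theorem~\ref{safe} nor the analysis of covers in
Proposition~\ref{inc} uses countability. Liveness can fail in $\ModL$: linear
traces are countable, so a network of uncountably many constant nodes, each
emitting one event, has no run.

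In $\ModP$, liveness survives by the standard device of finite derivations. Put
$G=G_f$ and $d=\lfp(G)=\bigcup_nG^n(\varnothing)$. For $e\in d$, let $r(e)$ be
least with $e\in G^{r(e)+1}(\varnothing)$, and use continuity to choose a finite
configuration $w_e\subseteq G^{r(e)}(\varnothing)$ with $e\in G(w_e)$. Say that $e$
depends on the members of $w_e$ and on its strict causal predecessors. These are
finitely many, and each has either a smaller $r$, or the same $r$ and fewer causal
predecessors. Dependence therefore generates a partial order on $d$ in which each
event has finitely many predecessors, and this is a trace $t$. If
$\step{u}{v}{t}$ and $e\in x_v$, the members of $w_e$ are non-maximal events of
$v$, so $w_e\subseteq x_u$ and $e\in G(x_u)$. This proves (\ref{smooth}), and
part (c) shows that $t$ is an $f$-run. Hence $\ModP$ satisfies (GKP) for sorts of
every cardinality.

\medskip
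{\bf Acknowledgements.} The framework and the theorem are due to Abramsky, who
credits conditions (L) and (S) to the limit and smoothness conditions of Misra
\cite{Mis89}. The existence of the chain in part (a) was conjectured by Abramsky
and first proved in general by Jung.

\end{document}
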